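\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{tm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defn}[lem]{Definition}
\newcommand{\cfs}{\widehat{CF}_s}
\newcommand{\cfr}{\widehat{CF}_r}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\spinc}{\mathrm{Spin}^c}
\newcommand{\spi}{\mathfrak s}
\newcommand{\jj}{\mathfrak j}
\newcommand{\C}{\mathbf C}
\newcommand{\T}{\mathbf T}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\HH}{\mathcal H}
\newcommand{\JJ}{\mathcal J}

\begin{document}

\title{Knot Floer Homology without Holomorphic Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a new proof that the filtered complex $\cfr$ of a null-homologous knot in a three-manifold is an invariant. The symmetric square of a thrice-punctured sphere is $(\C^*)^2$, and in these coordinates a handleslide amounts to changing the radii of a product of two circles. Plurisubharmonic functions turn this observation into a Hamiltonian isotopy. As a result, continuation maps are the only Floer-theoretic tool we need.
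\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the filtration which a knot induces on the Heegaard Floer complex of a three-manifold. It was found by Rasmussen \cite{Ra} and, independently, by Ozsv\'ath and Szab\'o \cite{OS2}. Let $K$ be an oriented null-homologous knot in a closed, connected, oriented three-manifold $Y$, and let $\spi$ be a $\spinc$ structure on $Y$. (In \cite{Ra}, the pair $(Y,K)$ is recorded as the knot exterior together with its meridian.) A Heegaard diagram for $K$ determines a filtered complex $\cfs$, called the \emph{stable complex}. Cancelling the differentials which preserve the filtration level leaves the \emph{reduced complex} $\cfr$. Our aim is a simpler proof of the main theorem of \cite{Ra}:

\begin{tm}\label{Thm:Main}
The filtered chain homotopy type of $\cfs$ depends only on $(Y,K,\spi)$. Over any field, the filtered complex $\cfr$ is an invariant of $(Y,K,\spi)$ up to isomorphism.
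\end{tm}

\subsection{Earlier proofs}
Both original proofs go back through the proof of invariance of $\widehat{HF}$ in \cite{OS1} and check that each map is filtered. Most of the work lies in handleslides. These call for maps defined by holomorphic triangles, an associativity law proved with holomorphic rectangles, and explicit counts of disks and triangles in model diagrams. Grid diagrams give a combinatorial invariance proof \cite{MOST}, but only for grid complexes of knots and links in $S^3$.

The work closest to ours is that of Perutz \cite{Pe}, and the plan of realizing a handleslide by a Hamiltonian isotopy is his. He obtains the isotopy by degenerating the symmetric product and presenting it as a symplectic sum. This requires symplectic forms in a class $\eta+\lambda\theta$ with $\lambda>0$, where $\eta$ is dual to a basepoint divisor and $\theta$ is pulled back from the Jacobian. He leaves the case $\lambda=0$ open. Our forms have $\lambda=0$, so they are exact away from the basepoints, and the motion of the torus is given by a formula.

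\subsection{The argument}
Call a torus in the symmetric product \emph{good} if some K\"ahler potential makes it an exact Lagrangian. Moser's argument shows that an isotopy through good tori does not change the filtered complex, even if each torus needs its own potential. Heegaard tori are good, which disposes of isotopies. For handleslides we use the good tori
\[
\bigl\{\,\{x,y\} : |xy|=a,\ |(1-x)(1-y)|=b\,\bigr\}\subset \Sym^2(\C-\{0,1\}).
\]
As $a$ and $b$ vary, these pass from one side of the handleslide to the other.

No holomorphic polygons appear, no model count is made, and no invariance theorem from Heegaard Floer theory is quoted. Nor do we have to keep the diagram admissible during a move. What we do quote is the standard construction of Floer complexes and continuation maps, standard facts about Heegaard diagrams, and some classical function theory, chiefly Richberg's smoothing theorem.

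Several ingredients come from elsewhere. Symmetric products of punctured spheres are well known to be hyperplane complements; see \cite{LP} for a use of this in Floer theory. Smoothed potentials on symmetric products appear in \cite{Pe}, following Varouchas, and are used for knots by Hendricks \cite{He}. Lemma~\ref{Lem:Local} is in the spirit of Duval and Sibony \cite{DS}. The use of Moser's argument on the convex set of potentials is standard in Stein geometry \cite{CE}. Our treatment of stabilization is that of \cite{OS1}.

\section{The stable complex}

\subsection{Heegaard diagrams}
Let $\HH=(\Sigma,\alpha,\beta,w,z)$ be a doubly pointed Heegaard diagram of genus $g\geq1$ for $(Y,K)$, and put $\Sigma^\circ=\Sigma-\{w,z\}$. In \cite{Ra}, $\beta_g$ is a meridian, and $w=z_s$ and $z=z_a$ lie on its two sides. A \emph{periodic domain} is a $2$-chain with multiplicity $n_w=0$ whose boundary is a combination of the $\alpha_i$ and $\beta_j$. It caps off to a closed surface in $Y$. This surface has intersection number zero with $K$, so $n_z=0$ too. The diagram is \emph{admissible} if every nonzero periodic domain has coefficients of both signs.

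We need two topological facts, which are results about sutured manifolds applied to the knot exterior.
\begin{enumerate}
\item[(T1)] Any two diagrams for $(Y,K)$ are related by isotopies and handleslides of the curves in $\Sigma^\circ$, stabilizations, destabilizations, and ambient isotopies. This is the Reidemeister--Singer theorem; see \cite[Proposition 2.15]{Ju} and \cite[Section 2]{JTZ}.
\item[(T2)] Any diagram becomes admissible after an isotopy of the curves in $\Sigma^\circ$ \cite[Proposition 3.15]{Ju}.
\end{enumerate}

\subsection{The complex and its filtration}
A complex structure $\jj$ on $\Sigma$ induces a complex structure $I$ on $M=\Sym^g\Sigma$. Let $\Delta\subset M$ be the diagonal, let $D_p=p+\Sym^{g-1}\Sigma$, and write $n_p$ for the intersection number with $D_p$. The tori $\T_\alpha$ and $\T_\beta$ lie in
\[
X=M-(D_w\cup D_z).
\]
Choose an area form $\nu$ on $\Sigma$, and a finite set $Z\subset\Sigma-\alpha-\beta$ which contains $w$ and $z$ and meets every region. Let $V$ be an open neighborhood of $\Delta\cup\bigcup_{p\in Z}D_p$ whose closure misses the tori. As in \cite{OS1}, an almost complex structure is \emph{nearly symmetric} if it equals $I$ on $V$ and is tamed by the product form $\nu^{\oplus g}$ elsewhere.

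For an admissible diagram and a generic path $J_s$ of such structures, $\cfs(\HH)$ is generated by $\T_\alpha\cap\T_\beta$. Its differential counts holomorphic strips of index one with $n_w=0$. It splits according to the homotopy classes of paths from $\T_\alpha$ to $\T_\beta$ in $M$, which correspond to $\spinc$ structures on $Y$. On each summand, the Alexander filtration is defined up to a constant by
\begin{equation}\label{Eq:Alex}
A(\x)-A(\y)=n_z(u)-n_w(u),
\end{equation}
where $u$ is any strip from $\x$ to $\y$. We orient moduli spaces using the translation invariant Pin structures on the tori \cite{AM}. Other sign conventions are treated in the final remark.

\subsection{Continuation maps}
The divisor $D_w+D_z$ is ample, since its pullback to $\Sigma^g$ is. Give its line bundle a metric of positive curvature, let $\sigma$ be the defining section, and put $\Phi_\infty=-\log|\sigma|^2$. This is a strictly plurisubharmonic exhaustion of $X$. With $d^c=i(\bar\partial-\partial)$, the form $\omega=dd^c\Phi_\infty$ extends to a K\"ahler form on $M$. For a surface $u$ in $M$ with boundary in $X$, we have
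\begin{equation}\label{Eq:Area}
\int_u\omega=\int_{\partial u}d^c\Phi_\infty+4\pi\bigl(n_w(u)+n_z(u)\bigr).
\end{equation}
Let $\JJ$ be the space of $\omega$-tame almost complex structures for which $D_w$ and $D_z$ are almost complex submanifolds. It is contractible, because $J\mapsto(J+I)^{-1}(J-I)$ identifies it with a convex set.

Suppose $L,L'\subset X$ are transverse exact Lagrangians for $d^c\Phi_\infty$ which are isotopic in $X$ to $\T_\alpha$ and $\T_\beta$. Then $n_w=n_z$ on any surface each of whose boundary circles lies in $L$ or $L'$, since this is true for the Heegaard tori. Thus \eqref{Eq:Alex} defines $A$ on all paths in $X$ from $L$ to $L'$, up to one constant for each homotopy class in $M$. Given a regular path $J_s$ in $\JJ$, define $CF(L,L';J_s)$ by counting strips with $n_w=0$.

\begin{prop}\label{Prop:Floer}
$CF(L,L';J_s)$ is a filtered complex. Its filtered homotopy type does not change if we change $J_s$, or move $L$ and $L'$ through exact Lagrangians in $X$. The equivalence respects the relative homological grading, and it matches homotopy classes of paths as the isotopies do.
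\end{prop}

\begin{proof}
This is Floer's argument \cite{Fl,Se}; what we must check is compactness and the filtration. An exact isotopy extends to a Hamiltonian isotopy with compact support in $X$. So we may fix $L$ and $L'$, and vary instead a Hamiltonian term in Floer's equation, supported in $X$. The generators become chords in $X$, and perturbations in $X$ suffice for transversality. Define the differential, the continuation maps and the chain homotopies by counting only those solutions $u$ with $n_w(u)=0$.

Every solution has $n_w,n_z\geq0$ by positivity of intersections. If $u$ runs from $\x$ to $\y$ and $n_w(u)=0$, then $n_z(u)=A(\x)-A(\y)$. Hence all these maps are filtered. By \eqref{Eq:Area} and exactness, the energy of $u$ is bounded in terms of $\x$ and $\y$. Also by \eqref{Eq:Area}, a nonconstant holomorphic sphere or disk has area $8\pi n_w$. It therefore has $n_w>0$ and cannot bubble off. So the moduli spaces are compact up to breaking, each piece of a broken solution has $n_w=0$, and the usual identities hold.
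\end{proof}

\section{Potentials}

In this section $\jj$ is fixed. We show that Proposition~\ref{Prop:Floer} applies to a much more flexible kind of isotopy.

\begin{defn}
A \emph{potential} is a smooth strictly plurisubharmonic function $\Phi$ on $X$ which equals $\Phi_\infty$ outside a compact set. It is a potential \emph{for} a $g$-dimensional torus $L\subset X$ if $d^c\Phi|_L$ is exact. A torus which has a potential is \emph{good}.
\end{defn}

The potentials for $L$ form a convex set. A good torus is Lagrangian for a K\"ahler form, so it is totally real.

\subsection{Constructing potentials}
A continuous function is strictly plurisubharmonic if, locally, it stays plurisubharmonic under $C^2$-small perturbations. The maximum of two such functions is another. We use \emph{Richberg's theorem} (\cite{Ri}, \cite[Proposition 3.10]{CE}) in the following form: if such a function is smooth outside a compact set $S$, then it can be made smooth and strictly plurisubharmonic by a change in any given neighborhood of $S$.

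\begin{lem}\label{Lem:Max}
Let $f$ be a continuous strictly plurisubharmonic function on $X$ which is smooth near a compact set $C$. Then some potential equals $\epsilon f+c$ near $C$, for constants $\epsilon>0$ and $c$.
\end{lem}

\begin{proof}
Take $c>\max_C\Phi_\infty$ and $W=\{\Phi_\infty\leq c+1\}$. For small $\epsilon$, the function $\epsilon f+c$ is greater than $\Phi_\infty$ on $C$ and less than $\Phi_\infty$ on $\partial W$. Use $\max(\epsilon f+c,\Phi_\infty)$ on $W$ and $\Phi_\infty$ elsewhere, and smooth away from $C$.
\end{proof}

\begin{lem}\label{Lem:Common}
If $\HH$ is admissible and $J_s$ is nearly symmetric, then $\T_\alpha$ and $\T_\beta$ have a common potential $\Phi$ such that $dd^c\Phi$ tames $J_s$.
\end{lem}

\begin{proof}
The space of real periodic domains contains no nonzero nonnegative vector, so it is orthogonal to a vector with positive entries. By adding area to $\nu$ in small disks around the points of $Z$, we can therefore give every periodic domain signed area zero. This does not alter $\nu^{\oplus g}$ on $C=M-V$.

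Let $\tau$ be a primitive of $\nu$ on $\Sigma^\circ$. By Stokes' theorem, $\tau$ has integral zero over any combination of the curves which bounds in $\Sigma^\circ$. After subtracting a closed form, it has integral zero over each curve. On an open Riemann surface we can solve $\bar\partial(h+i\rho)=\tau^{0,1}$ with $h$ and $\rho$ real \cite[\S25]{Fo}, and then $\tau=dh+d^c\rho$.

Put $f(\x)=\sum\rho(x_i)$. This function is continuous and strictly plurisubharmonic on $X$, as one sees by pulling back to $\Sigma^g$. Off $\Delta$ it is smooth with $dd^cf=\nu^{\oplus g}$, and $d^cf$ is exact on both tori. Apply Lemma~\ref{Lem:Max}. The resulting form tames $J_s$ on $C$, where it is $\epsilon\nu^{\oplus g}$, and on $V$, where $J_s=I$.
\end{proof}

The next lemma lets us check goodness locally.

\begin{lem}\label{Lem:Local}
Let $N\subset\Sigma^\circ$ be a compact subsurface with $\Sigma-N$ connected, and let $Q$ be a component of $\Sym^g(\inte N)$. A torus $L\subset Q$ is good if some smooth strictly plurisubharmonic function $\phi$ on $Q$ has $d\phi=0$ at every point of $L$.
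\end{lem}

\begin{proof}
Remove a thin collar from $N$ to get $N'$ with $L\subset\Sym^gN'$. Let $G$ be the Green's function of $\Sigma-N'$ with pole at $w$, extended by zero. It is continuous and subharmonic on $\Sigma^\circ$, and positive exactly off $N'$. Then $\Gamma(\x)=\sum G(x_i)$ is continuous and plurisubharmonic on $X$, and it vanishes on $L$. If $0<m<\min_{\partial N}G$, the set $W=Q\cap\{\Gamma\leq m\}$ is compact. Put
\[
f=\max\bigl(\Gamma+\epsilon\Phi_\infty,\ m/2+\epsilon\phi\bigr)\ \text{ on } W,
\qquad f=\Gamma+\epsilon\Phi_\infty\ \text{ elsewhere.}
\]
For small $\epsilon>0$, the first term is the larger near $\partial W$ and the second is the larger near $L$. Apply Lemma~\ref{Lem:Max} with $C=L$.
\end{proof}

In particular, \emph{every Heegaard torus is good}. Indeed, if $r_j$ is a defining function for $\beta_j$, then $r_j^2$ is strictly subharmonic on a thin annulus $N_j$ around $\beta_j$. Take $N=\bigcup N_j$ and $\phi=\sum r_j(x_j)^2$.

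\subsection{Isotopies through good tori}

\begin{prop}\label{Prop:Good}
Let $\HH_0$ and $\HH_1$ be admissible diagrams on $(\Sigma,\jj,w,z)$, each with a generic nearly symmetric path. Suppose that their $\alpha$ tori are isotopic through good tori, and so are their $\beta$ tori. Then $\cfs(\HH_0)$ and $\cfs(\HH_1)$ are filtered homotopy equivalent. The equivalence matches homotopy classes of paths as the isotopies do.
\end{prop}

\begin{proof}
Given a potential $\Phi$, put $\Phi^r=(1-r)\Phi_\infty+r\Phi$ and define vector fields $\xi_r$ by
\[
\iota_{\xi_r}dd^c\Phi^r=d^c(\Phi_\infty-\Phi).
\]
They have compact support in $X$. Their time one flow $m_\Phi$ depends smoothly on $\Phi$, and Cartan's formula shows that $m_\Phi^*d^c\Phi-d^c\Phi_\infty$ is exact. So if $\Phi$ is a potential for $L$, then $m_\Phi^{-1}L$ is exact for $d^c\Phi_\infty$. If $\Phi_i$ is the potential which Lemma~\ref{Lem:Common} provides for $\HH_i$, we get an identification
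\begin{equation}\label{Eq:Moser}
\cfs(\HH_i)=CF\bigl(m_{\Phi_i}^{-1}\T_\alpha,\ m_{\Phi_i}^{-1}\T_\beta;\ m_{\Phi_i}^*J_s\bigr),
\end{equation}
where the tori and the path on the right are those of $\HH_i$.

Let $\ell_t\colon T^g\to X$ be either of the two isotopies, with images $L_t$. We claim that there is a smooth family $\Phi_t$ of potentials for $L_t$ which runs from $\Phi_0$ to $\Phi_1$. By convexity and a partition of unity in $t$, it is enough to extend a potential $\Phi$ for $L_{t_0}$ to nearby $t$. As $L_t$ is totally real, $I(TL_t)$ is a complement to $TL_t$. A function $\psi$ vanishing on $L_t$ may have any derivative along this complement, so $d^c\psi|_{L_t}$ may be any one-form. Hence there is a smooth family $\psi_t$, supported in a fixed compact subset of $X$, with $\psi_{t_0}=0$ and
\[
\ell_t^*d^c(\Phi+\psi_t)=\ell_{t_0}^*d^c\Phi .
\]
For $t$ near $t_0$, the function $\Phi+\psi_t$ is a potential for $L_t$. This proves the claim.

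Now $m_{\Phi_t}^{-1}L_t$ is an exact isotopy. Do this separately for the $\alpha$ and $\beta$ tori, and apply Proposition~\ref{Prop:Floer} to \eqref{Eq:Moser}. The last assertion holds because $m_\Phi$ is isotopic to the identity, continuously in $\Phi$.
\end{proof}

It follows that $\cfs$ is independent of $J_s$ and of isotopies of the curves in $\Sigma^\circ$.

\section{Handleslides}

Suppose $\beta'$ is obtained from $\beta$ by sliding $\beta_1$ over $\beta_2$ in $\Sigma^\circ$. Choose a pair of pants $P\subset\Sigma^\circ$ whose boundary circles are parallel to $\beta_1$, $\beta_2$ and $\beta_1'$, and which misses the thin annuli $N_3,\dots,N_g$ around the other curves. The complement of $P\cup N_3\cup\dots\cup N_g$ in $\Sigma$ is connected.

\begin{prop}\label{Prop:Slide}
For a suitable $\jj$, the tori $\T_\beta$ and $\T_{\beta'}$ are isotopic through good tori. Apart from isotopies of the curves at either end, the isotopy is the product of an isotopy in $\Sym^2P$ with $\beta_3\times\dots\times\beta_g$.
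\end{prop}

\begin{proof}
We first work in $\Pi=\C-\{0,1\}$. A monic quadratic is determined by its values at $0$ and $1$, so
\[
\{x,y\}\mapsto\bigl(xy,\ (1-x)(1-y)\bigr)
\]
is a biholomorphism $\Sym^2\Pi\to(\C^*)^2$. For $a,b>0$, let $T_{a,b}$ be the torus on which these coordinates have absolute values $a$ and $b$. The involution $\kappa(x)=1/x$ of $\Pi$ exchanges the punctures $0$ and $\infty$, and it takes $T_{a,b}$ to $T_{1/a,\,b/a}$.

To join one of these tori to a product of circles, let $N_1$ and $N_2$ be the annuli $\frac1{20}\leq|x|\leq\frac13$ and $\frac1{20}\leq|1-y|\leq\frac13$. For $t\in[0,1]$, define $L_t\subset N_1\times N_2$ by
\begin{equation}\label{Eq:Lt}
|x|\,|y|^t=\tfrac1{10},\qquad |1-x|^t\,|1-y|=\tfrac1{10}.
\end{equation}
These equations force $|x|$ and $|1-y|$ to lie between $\frac3{40}$ and $\frac3{20}$, so $L_t$ avoids the boundary. Let $F_1$ and $F_2$ be the logarithms of their left-hand sides. These functions are pluriharmonic, and
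\[
4\,\partial F_1\wedge\partial F_2=\Bigl(\frac1{x(y-1)}-\frac{t^2}{y(x-1)}\Bigr)dx\wedge dy .
\]
This never vanishes, since the first fraction has absolute value at least $9$ and the second at most $9/4$. So $(F_1,F_2)$ is a submersion, and the $L_t$ form an isotopy. The torus $L_0$ is a product of circles around $0$ and $1$. The torus $L_1$ is contained in $T_{1/10,1/10}$, and hence equals it.

Our isotopy now has three stages. Follow $L_t$ from $L_0$ to $T_{1/10,1/10}$. Next vary $(a,b)$ until we reach $T_{10,1}=\kappa(L_1)$. Finally, follow $\kappa(L_t)$ back to $\kappa(L_0)$, which is a product of circles around $\infty$ and $1$.

Only a compact part of $\Pi$ has been used, including the annuli $N_i$ and $\kappa(N_i)$. Choose $\jj$ so that $P$ is biholomorphic to the complement in $\Pi$ of three very small disks, with $\beta_1,\beta_2,\beta_1'$ going around $0,1,\infty$ respectively. Multiplying by $\beta_3\times\dots\times\beta_g$, we obtain an isotopy between Heegaard tori whose curves are isotopic to $\beta$ and to $\beta'$.

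It remains to see that these tori are good. In the first stage, apply Lemma~\ref{Lem:Local} with $N=N_1\cup\dots\cup N_g$ and
\[
\phi=(F_1+\log10)^2+(F_2+\log10)^2+\sum_{j\geq3}r_j(x_j)^2 .
\]
The first two terms have $dd^c=2\sum dF_k\wedge d^cF_k$, which is positive on $N_1\times N_2$ because $\partial F_1\wedge\partial F_2\neq0$. The third stage is the same, after applying $\kappa$. In the second stage, take $N=P\cup N_3\cup\dots\cup N_g$ and replace the first two terms by $(\log|p/a|)^2+(\log|q/b|)^2$, where $(p,q)$ are the coordinates on $(\C^*)^2$.
\end{proof}

This isotopy preserves the translation invariant Pin structure, since on $T^2$ that structure is fixed by every diffeomorphism. The same construction applies to the $\alpha$ curves.

\section{Invariance of $\cfr$}

We still have to deal with the complex structure, with stabilization, and with the labeling of the summands.

\subsection{The complex structure}

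\begin{lem}\label{Lem:j}
For an admissible diagram, the filtered homotopy type of each summand of $\cfs$ is independent of $\jj$.
\end{lem}

\begin{proof}
It suffices to show that it is locally constant along a smooth path $\jj_t$, say at $t=0$. The symmetric products $(M_t,I_t)$ form a smooth fiber bundle, in which $D_w$ and $D_z$ sweep out transverse subbundles. So there are diffeomorphisms $h_t\colon M_0\to M_t$, with $h_0$ the identity, which preserve both divisors and are the identity near the tori. Let $\Phi$ be a common potential for the tori in $M_0$. If $t$ is small and $J_s$ is a generic nearly symmetric path close to $I_t$, then $h_t^*J_s$ is close to $I_0$, and so is tamed by $dd^c\Phi$. After pulling back by $m_\Phi$, the complexes for $\jj_0$ and $\jj_t$ come from the same two Lagrangians and two paths in $\JJ$. Apply Proposition~\ref{Prop:Floer}.
\end{proof}

\subsection{Stabilization}

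\begin{lem}\label{Lem:Stab}
Stabilizing an admissible diagram next to $w$ gives an admissible diagram. For suitable almost complex structures, the two filtered complexes are isomorphic.
\end{lem}

\begin{proof}
Take a small disk $B$ with $w\in\partial B$, such that $D_p\subset V$ for all $p\in B$. Replace $B$ by a one-holed torus $E$ containing the two new curves, which meet at a point $e$. Periodic domains vanish on $E$, so admissibility is preserved. On the open set $U=\Sym^g(\Sigma-B)\times\inte E$, use $J_s\times\jj$, with the first factor deformed to $I$ as the second coordinate approaches $\partial E$. Use the integrable structure off $U$.

A strip with $n_w=0$ has $n_p=0$ for every $p\in\partial E$. It therefore misses these $D_p$ and stays in $U$. Its projection to $E$ is holomorphic with zero domain, and so is constant at $e$. Thus the new strips are the old ones times a constant strip, which affects neither regularity, nor orientations, nor $n_z$.
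\end{proof}

\subsection{$\spinc$ structures}
Recall that a nonvanishing vector field on the complement of finitely many disjoint balls in $Y$ determines a $\spinc$ structure \cite{Tu,OS1}. Take a gradient-like vector field for $\HH$. A generic path $\gamma$ from $\T_\alpha$ to $\T_\beta$ traces a braid in $\Sigma\times[0,1]\subset Y$. Flow lines extend the braid to $g$ arcs joining the critical points of index one to those of index two. Deleting neighborhoods of these arcs and of the flow line through $w$ gives a $\spinc$ structure $\spi(\gamma)$. It depends only on the homology class of the arcs relative to their ends, and hence only on the homotopy class of $\gamma$. For a constant path it is the usual $\spinc$ structure of a generator.

\begin{lem}\label{Lem:Spinc}
Isotopies of the curves, the isotopy of Proposition~\ref{Prop:Slide}, and stabilization all preserve $\spi(\gamma)$.
\end{lem}

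\begin{proof}
Under an isotopy of the curves, the whole construction varies continuously. For a handleslide, thicken $P\cup N_3\cup\dots\cup N_g$ into the $\beta$ handlebody and add the two-handles attached to it. The result is a disjoint union of balls, outside which the vector fields for the two diagrams may be taken to agree. The endpoint of $\gamma$ is dragged within $\Sym^2P\times N_3\times\dots\times N_g$, so the arcs also change only inside these balls. Each arc enters the balls once and ends there. Adding neighborhoods of the arcs thus leaves a disjoint union of balls, and the two $\spinc$ structures agree. A stabilization likewise takes place inside a ball.
\end{proof}

\subsection{Conclusion of proof}
By Proposition~\ref{Prop:Good}, Lemma~\ref{Lem:j} and (T2), every diagram has a well-defined filtered homotopy type. It is computed from any admissible diagram isotopic to the given one, using any $\jj$ and $J_s$. Propositions~\ref{Prop:Slide} and~\ref{Prop:Good} show that handleslides preserve it. So do stabilizations next to $w$, by Lemma~\ref{Lem:Stab}. Any other stabilization differs from one of these by handleslides: drag the new handle to $w$, sliding each curve it meets twice over the new curve of the same kind. By Lemma~\ref{Lem:Spinc}, all these equivalences respect the splitting by $\spinc$ structures. The first statement of Theorem~\ref{Thm:Main} now follows from (T1), where we may stabilize the whole sequence of moves to keep the genus positive.

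Now work over a field. Cancelling a differential between two generators of the same filtration level is a filtered homotopy equivalence. So $\cfr$ is filtered homotopy equivalent to $\cfs$, and its associated graded complex has zero differential. A filtered homotopy equivalence between two such reduced complexes induces an isomorphism on their associated graded groups. Since the filtrations are finite, it is an isomorphism of filtered complexes. When $Y=S^3$, the additive constant in $A$ is fixed by requiring the filtered Euler characteristic to be symmetric, and the isomorphism respects this normalization. This proves Theorem~\ref{Thm:Main}. \qed

\medskip
\noindent{\bf Remark:} The coherent orientations of \cite{OS1} fall into $2^{b_1(Y)}$ classes, which are obtained from ours by twisting with the characters $\chi\colon H_2(Y)\to\{\pm1\}$. The Mayer--Vietoris sequence embeds $H_2(Y)$ as a summand of $H_1(\Sigma)=H_1(M)$. So $\chi$ extends to a local system on $M$, and the twist amounts to equipping the $\alpha$ torus with its restriction. The proof applies unchanged, and the theorem holds for each $\chi$.

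\end{document}
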